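\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\overline{\langle #1 \rangle}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Link Overlap Fluctuations in Finite Dimensional Ising Spin Glasses
at Low Temperature: Rigorous Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove lower bounds on the thermal excitations of the Gaussian
Edwards-Anderson model. In every dimension $d\ge2$ the variance of the link
overlap, times the number of links and divided by the temperature, diverges
as $T\to0$ when the thermodynamic limit is taken first. In three dimensions
it grows at least as $\min(L^{1/2},T^{-1/5})$. At any fixed temperature, spin
glass order forces the interfaces between two replicas to have a size
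distribution with a tail at least as heavy as $\ell^{-d/2}$, and an infinite
mean area if $d\ge3$. No picture of the low temperature phase is assumed.
\end{abstract}

\section{Introduction}

Most of what is known about the excitations of a finite dimensional spin glass
comes from simulations of small lattices. These are usually interpreted by
assuming that one large droplet dominates the observable under study. In this
work we obtain information on large excitations without that assumption. We
consider Ising spins with Gaussian couplings, in equilibrium at non zero
temperature and in zero field.

Let us recall the three pictures compared in the review by
Ruiz-Lorenzo~\cite{RL}. Suppose that an excitation of size $L$ costs a free
energy $L^{\theta'}$ and has a surface of $L^{d_s}$ links. The Droplet
Model~\cite{FH} has $\theta'>0$ and $d_s<d$. Replica Symmetry Breaking
(RSB)~\cite{RSB} has $\theta'=0$ and $d_s=d$. The TNT scenario~\cite{KM,PY}
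has $\theta'=0$ and $d_s<d$.

The last test discussed in~\cite{RL} is the variance of the link overlap. The
single droplet argument gives
\be
\var(q_l)\sim T L^{-\mu_l}\;,\qquad \mu_l=\theta'+2(d-d_s)\;,
\label{eq:ansatz}
\ee
and this form has been fitted to Monte Carlo data~\cite{KPY,KY}. The geometry
of the thermal excitations is still debated; see~\cite{CHILIN} for recent
simulations up to $L=18$. If all the excitations were small, independent two
level systems, one would instead have $\var(q_l)\sim TL^{-d}$. We know of no
earlier proof that the variance exceeds this order.

The closest rigorous work is that of Chatterjee~\cite{CHA}, at zero
temperature. Using gauge symmetry, he proved disorder chaos and showed that
the critical droplet $D$ of a bond (the set of spins that flips when this one
coupling is varied) satisfies $\overline{|D|}\ge cL$ and
$\overline{|\partial D|^{d/(d-1)}}\ge cL$. These bounds allow system size
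droplets to be as rare as $L^{-(d-1)}$, in which case their mean area could
stay finite. Newman and Stein~\cite{NS25,NS26} have studied, also at zero
temperature, the opposite question of whether critical droplets can fill space.
Their distribution has been measured in~\cite{SHEN}.

Here we treat the excitations that are present at $T>0$. We obtain the exponent
$d/2$ in place of $d-1$. For $d\ge3$ this is enough to make the mean area
diverge, and we convert that divergence into a bound on $\var(q_l)$ which
survives the thermodynamic limit.

Several ingredients are borrowed. Reversing the couplings on a surface is the
idea behind the bounds on interface free energies in~\cite{NS92} and behind the
results of~\cite{CHA}. The Gaussian rotation that we use is due to Maurey and
Pisier~\cite{PISIER}. The exchange of two replicas on a cluster is Houdayer's
move~\cite{HOU}. The integration by parts of section~\ref{sec:pairs} is a local
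form of the sum rules of Guerra~\cite{GUERRA} and of Aizenman and
Contucci~\cite{AC}.

The paper is organized as follows. Section~\ref{sec:results} contains the
definitions and the results. In section~\ref{sec:gauge} we derive the basic
inequality. We apply it to the interfaces in section~\ref{sec:contours} and to
the link overlap in section~\ref{sec:variance}. Finally we compare with the
numerical data.

\section{Observables and results}
\label{sec:results}

We work on the periodic hypercubic lattice of side $L\ge20$ in dimension
$d\ge2$, with $V=L^d$ sites and $N_B=dV$ links. Distances are measured in the
maximum norm on the torus. For a link $e=\{x,y\}$ we write
$\sigma_e=\sigma_x\sigma_y$. The Hamiltonian is
\be
{\cal H}(\sigma)=-\sum_e J_e\sigma_e\;,\qquad \sigma_x=\pm1\;,
\ee
where the $J_e$ are independent Gaussian variables of zero mean and unit
variance. Brackets denote the thermal average at $T=1/\beta>0$, an overline
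denotes the disorder average, and $\Prob$ refers to both averages together.

For two real replicas $\sigma$ and $\tau$ we define
\be
q_x=\sigma_x\tau_x\;,\qquad q_e=\sigma_e\tau_e\;,\qquad
q_l=\frac1{N_B}\sum_e q_e\;,
\ee
and $\var(q_l)=\av{q_l^2}-\av{q_l}^{\,2}$. The overlap correlation function
along a lattice axis $\hat u$ is
\be
C(r)=\av{q_xq_{x+r\hat u}}=\overline{\langle\sigma_x\sigma_{x+r\hat u}\rangle^2}\;.
\ee

Let $m_e=\langle\sigma_e\rangle$ and
$G_{ef}=\langle\sigma_e\sigma_f\rangle-m_em_f$. The link susceptibility is
\be
\chi_l=\beta\sum_f\overline{G_{ef}^2}\;.
\ee
It does not depend on $e$, by the symmetries of the lattice. In a given sample
the thermal variance of $N_Bq_l$ is
$\sum_{e,f}(G_{ef}^2+2m_eG_{ef}m_f)$. The matrix $G$ is a covariance, so the
second sum is non negative. The total variance is at least the average thermal
variance, and hence
\be
\frac{N_B\,\var(q_l)}{T}\ge\chi_l\;.
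\label{eq:varchi}
\ee

\subsection{Contours}

The interface between the two replicas is the set of links
\be
W=\{e:\ q_e=-1\}\;,
\ee
and $n_e=(1-q_e)/2$ is its indicator. For a set of sites $A$, let $\partial A$
be the set of links joining $A$ to its complement $A^c$.

A {\em contour} is a set $\Gamma=\partial A$ such that both $A$ and $A^c$ are
non empty and connected. Thus it is the surface of a single droplet. Its area
is the number of links $|\Gamma|$. Its linear size $R(\Gamma)$ is the smaller
of the diameters of $A$ and $A^c$. It {\em separates} two sites if one lies in
$A$ and the other in $A^c$.

For a link $e$, let $R_e$ and $S_e$ be the largest linear size and the largest
area among the contours with $e\in\Gamma\subset W$. Both are set to zero if
$e\notin W$. Their laws do not depend on $e$.

The interface is dilute at low temperature. Indeed, Gaussian integration by
parts gives $\overline{J_em_e}=\beta(1-\overline{m_e^2})=2\beta\av{n_e}$, so
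\be
\av{n_e}\le\frac T2\,\overline{|J_e|}\le\frac T2\;.
\label{eq:dilute}
\ee
If $q_x\ne q_{x+r\hat u}$, one of the $r$ links in between belongs to $W$.
Therefore
\be
C(r)\ge1-rT\;.
\label{eq:Clow}
\ee

\subsection{Results}

For $d\ge3$ we define the exponents
\be
\gamma=\frac{d-2}{d-1}\;,\qquad a=\frac{\gamma}{d-\gamma}=\frac{d-2}{d^2-2d+2}\;,
\ee
and the constants
\be
b_d=\frac{(2/9)^d}{2d\sqrt{2\pi}}\;,\qquad T_0=\frac{b_d}{d\,9^d}\;.
\ee
In three dimensions $\gamma=1/2$ and $a=1/5$. We will prove the following three
statements, in which $\ell$ is any integer with $1\le\ell\le L/10$.

\begin{enumerate}

\item {\em Linear size.} For $d\ge2$ and every $T>0$,
\be
\Prob(R_e\ge\ell)\ \ge\ \frac{T\,C(3\ell)}{d\sqrt{6\pi}\,(5\ell)^{d/2}}\;.
\label{eq:R}
\ee

\item {\em Area.} For $d\ge3$ and every $T>0$,
\be
\av{S_e}\ \ge\ b_d\,T\,C(3\ell)\,\ell^{\gamma}\;,
\label{eq:S}
\ee
and, with no reference to the correlation function,
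\be
\av{S_e}\ \ge\ \min\left\{\frac1{8d}\,,\
\frac{b_d}{2}\,T\left(\frac L{20}\right)^{\gamma}\right\}\;.
\label{eq:Sfree}
\ee

\item {\em Variance of the link overlap.} For $d\ge3$ and $T\le T_0$,
\be
\frac{N_B\,\var(q_l)}{T}\ \ge\ \chi_l\ \ge\ \frac{b_d}{6}\,
\min\left\{\left(\frac L{10}\right)^{\gamma},\
\left(\frac{T_0}{T}\right)^{a}\right\}\;.
\label{eq:main}
\ee
For $d=2$ and $T\le1/144$,
\be
\frac{N_B\,\var(q_l)}{T}\ \ge\ \chi_l\ \ge\
\frac1{132}\,\log\min\left\{\frac L{20}\,,\ T^{-1/2}\right\}-4\;.
\label{eq:main2}
\ee

\end{enumerate}

By the third statement, $\chi_l$ diverges in every $d\ge2$ as $T\to0$ and
$L\to\infty$, in whatever order or combination the limits are taken. The
restriction on the dimension is necessary. On an open chain the $\sigma_e$ are
independent, and
$\chi_l=\beta\,\overline{\cosh^{-4}(\beta J_e)}\le4/(3\sqrt{2\pi})$ at all
temperatures.

\section{An inequality from gauge symmetry}
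\label{sec:gauge}

Call any set of the form $\partial A$ a cut. In a connected graph the contours
are exactly the minimal non empty cuts, and removing a cut from a cut that
contains it leaves a cut. So $W=\partial\{x:q_x=-1\}$ is a disjoint union of
contours. For each possible $W$ we fix one such decomposition ${\cal C}(W)$,
independently of the couplings, and we put
\be
P(\Gamma)=\Prob\big(\Gamma\in{\cal C}(W)\big)\;.
\ee

Take two sites $x$ and $y$, and a cut $\Sigma=\partial B$ with $x\in B$ and
$y\notin B$. The aim of this section is to show that
\be
\sum_{\Gamma\ \mathrm{separating}\ x,y}P(\Gamma)\,\sqrt{|\Gamma\cap\Sigma|}
\ \ge\ \frac{T}{\sqrt{2\pi}}\;\overline{|\langle\sigma_x\sigma_y\rangle|}\;.
\label{eq:key}
\ee
To do this we bound, from above and from below, the gradient
$\nabla_\Sigma\Phi$ of $\Phi=\langle\sigma_x\sigma_y\rangle$ with respect to
the couplings on $\Sigma$. We write $\|\cdot\|$ for the Euclidean norm.

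\subsection{Exchanging the replicas}

The derivative of $\Phi$ is a connected correlation, which can be written with
two replicas:
\be
\frac{\partial\Phi}{\partial J_e}
=\frac\beta2\,\big\langle(\sigma_x\sigma_y-\tau_x\tau_y)(\sigma_e-\tau_e)\big\rangle
=2\beta\,\big\langle\one(q_x\ne q_y)\,n_e\,\sigma_x\sigma_y\sigma_e\big\rangle\;.
\label{eq:der}
\ee
Let us sum first over the configurations with a given overlap field $q$, and
suppose that $e\in W$. Let $\Gamma=\partial A$ be the contour of ${\cal C}(W)$
which contains $e$.

Reverse both $\sigma$ and $\tau$ on $A$. This involution leaves $q$ unchanged.
It also preserves ${\cal H}(\sigma)+{\cal H}(\tau)$, because
$\sigma_f+\tau_f=0$ on every link $f$ of $\Gamma$. It changes the sign of
$\sigma_e$, and it changes the sign of $\sigma_x\sigma_y$ if and only if
$\Gamma$ separates $x$ and $y$. Consequently, the terms of eq.~(\ref{eq:der})
in which $\Gamma$ does not separate $x$ and $y$ cancel in pairs.

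We are left with
\be
\frac{\partial\Phi}{\partial J_e}=2\beta\,\Big\langle
\one(q_x\ne q_y)\,\sigma_x\sigma_y
\sum_{\substack{\Gamma\in{\cal C}(W)\\ \mathrm{separating}\ x,y}}
\one(e\in\Gamma)\,\sigma_e\Big\rangle\;.
\ee
As a vector indexed by $e\in\Sigma$, each term of the sum has norm
$\sqrt{|\Gamma\cap\Sigma|}$. The triangle inequality, followed by the disorder
average, gives
\be
\overline{\|\nabla_\Sigma\Phi\|}\ \le\
2\beta\sum_{\Gamma\ \mathrm{separating}\ x,y}P(\Gamma)\sqrt{|\Gamma\cap\Sigma|}\;.
\label{eq:upper}
\ee

\subsection{Reversing the couplings on a surface}

Changing the sign of all the couplings on $\Sigma$ is equivalent to reversing
the spins in $B$. Hence it changes the sign of $\Phi$.

We carry out this change continuously. Let $J'_e$ be independent copies of the
couplings, and set
\be
J_e(t)=J_e\cos t+J'_e\sin t\quad(e\in\Sigma)\;,\qquad 0\le t\le\pi\;,
\ee
keeping the other couplings fixed. Since $\Phi(J(\pi))=-\Phi(J(0))$,
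\be
2|\Phi(J)|\le\int_0^\pi dt\;\big|\nabla_\Sigma\Phi(J(t))\cdot\dot J(t)\big|\;.
\ee
At each $t$, $J(t)$ has the law of $J$, and $\dot J(t)$ is a standard Gaussian
vector on $\Sigma$ which is independent of $J(t)$. The average of the integrand
is therefore $\sqrt{2/\pi}\;\overline{\|\nabla_\Sigma\Phi\|}$, and
\be
\overline{\|\nabla_\Sigma\Phi\|}\ \ge\ \sqrt{2/\pi}\;\overline{|\Phi|}\;.
\label{eq:lower}
\ee
Eqs.~(\ref{eq:upper}) and~(\ref{eq:lower}) prove eq.~(\ref{eq:key}).

The square root in eq.~(\ref{eq:key}) is what gives the exponent $d/2$.
Reversing the couplings one at a time would produce $|\Gamma\cap\Sigma|$ in its
place.

\section{Contours at finite temperature}
\label{sec:contours}

Fix an integer $1\le\ell\le L/10$. Let $B_r(x)$ be the cube of the sites at
distance at most $r$ from $x$. We apply eq.~(\ref{eq:key}) with
$y=x+3\ell\hat u$ and with each of the $\ell$ cuts
\be
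\Sigma_r(x)=\partial B_r(x)\;,\qquad r=\ell,\dots,2\ell-1\;.
\ee
These cuts are disjoint. Adding the inequalities, and using $|\Phi|\ge\Phi^2$,
we get for every $x$
\be
\sum_\Gamma P(\Gamma)\,s_\Gamma(x)\ \ge\ \kappa\,\ell\;,\qquad
\kappa\equiv\frac{T\,C(3\ell)}{\sqrt{2\pi}}\;,
\label{eq:summed}
\ee
where
\be
s_\Gamma(x)=\one(\Gamma\ \mathrm{separates}\ x,\,x+3\ell\hat u)
\sum_{r=\ell}^{2\ell-1}\sqrt{|\Gamma\cap\Sigma_r(x)|}\;.
\ee
It remains to estimate how much a single contour can contribute.

\subsection{Linear size}

Suppose that $s_\Gamma(x)>0$. Then $\Gamma$ contains a link whose two ends are
at a distance between $\ell$ and $2\ell$ from $x$, and so at a distance at
least $\ell$ from $y$. One end lies on the same side of $\Gamma$ as $x$, and
the other on the same side as $y$. Thus $R(\Gamma)\ge\ell$.

Next we sum over $x$. If $\Gamma$ separates $x$ and $x+3\ell\hat u$, it
contains a link of the segment joining them. This happens for at most
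$3\ell|\Gamma|$ sites $x$. Moreover, a given link belongs to
$\bigcup_r\Sigma_r(x)$ for at most $(4\ell+1)^d\le(5\ell)^d$ sites $x$. The
Cauchy-Schwarz inequality in the pair $(x,r)$ then yields
\be
\sum_xs_\Gamma(x)\le\big(3\ell^2|\Gamma|\big)^{1/2}\big((5\ell)^d|\Gamma|\big)^{1/2}
=\sqrt3\,\ell\,(5\ell)^{d/2}\,|\Gamma|\;.
\ee
Inserting this in the sum of eq.~(\ref{eq:summed}) over $x$, we find
\be
\sum_{\Gamma:\,R(\Gamma)\ge\ell}P(\Gamma)\,|\Gamma|\ \ge\
\frac{\kappa V}{\sqrt3\,(5\ell)^{d/2}}\;.
\ee
The contours of ${\cal C}(W)$ are disjoint, so the left hand side is at most
$N_B\,\Prob(R_e\ge\ell)$. This proves eq.~(\ref{eq:R}).

\subsection{Area}

We now take $d\ge3$. We will need the isoperimetric inequality of Bollob\'as
and Leader~\cite{BL}. It states that a subset $M$ of the cube
$\{1,\dots,n\}^d$, with $|M|\le n^d/2$, is joined to the rest of the cube by at
least $\min_{1\le j\le d}j\,|M|^{1-1/j}n^{d/j-1}$ links. Since $n^d\ge|M|$,
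this number is at least $|M|^{1-1/d}$. In other words, if $k$ links of the cube
leave $M$, then
\be
|M|\le k^{d/(d-1)}\;.
\label{eq:iso}
\ee

Let $Q=B_{4\ell}(0)$. This cube has side $8\ell+1<L$, so it does not wrap
around the torus. Let $E_Q$ be the set of its links, with
$N_Q=|E_Q|\le d(9\ell)^d$, and put $k_\Gamma=|\Gamma\cap E_Q|$. For
$x\in B_\ell(0)$, the site $x+3\ell\hat u$ and all the cuts $\Sigma_r(x)$ lie
inside $Q$.

Consider a contour with $k=k_\Gamma\ge1$; the others have $s_\Gamma(x)=0$ on
$B_\ell(0)$. It divides $Q$ into two parts, and each separated pair has one
site in the smaller part. By eq.~(\ref{eq:iso}), at most $2k^{d/(d-1)}$ sites
$x\in B_\ell(0)$ have $s_\Gamma(x)>0$. For each of them, the numbers
$|\Gamma\cap\Sigma_r(x)|$ are $\ell$ non negative integers whose sum is at most
$k$. Hence
\be
s_\Gamma(x)\le\min\big\{k,\sqrt{\ell k}\big\}\le k\,(\ell/k)^{1/(d-1)}\;,
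\ee
where the last step uses $1/(d-1)\le1/2$. Multiplying the two estimates,
\be
\sum_{x\in B_\ell(0)}s_\Gamma(x)\le2\,\ell^{1/(d-1)}\,k_\Gamma^2\;.
\ee

We sum eq.~(\ref{eq:summed}) over the sites of $B_\ell(0)$, whose number is at
least $(2\ell)^d\ge(2/9)^dN_Q/d$. The result is
\be
\sum_\Gamma P(\Gamma)\,k_\Gamma^2\ \ge\ b_d\,T\,C(3\ell)\,\ell^{\gamma}N_Q\;.
\label{eq:local}
\ee
The left hand side is at most
$\sum_\Gamma P(\Gamma)k_\Gamma|\Gamma|\le N_Q\av{S_e}$, and eq.~(\ref{eq:S})
follows.

The correlation function can be eliminated, because a small mean area would
itself imply order. If $q_x\ne q_y$, some contour of ${\cal C}(W)$ separates
$x$ and $y$. The torus contains a cube of side $L$ with the same sites, so by
eq.~(\ref{eq:iso}) the smaller side of $\Gamma$ has at most
$|\Gamma|^{d/(d-1)}\le|\Gamma|^2$ sites. Thus $\Gamma$ separates at most
$2|\Gamma|^2$ of the pairs $(x,x+3\ell\hat u)$. Averaging over $x$,
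\be
1-C(3\ell)=2\,\Prob(q_x\ne q_{x+3\ell\hat u})
\le\frac4V\sum_\Gamma P(\Gamma)|\Gamma|^2\le4d\,\av{S_e}\;.
\ee
Therefore either $\av{S_e}\ge1/(8d)$ or $C(3\ell)\ge1/2$. In the second case we
use eq.~(\ref{eq:S}) with $\ell=\lfloor L/10\rfloor\ge L/20$. This proves
eq.~(\ref{eq:Sfree}).

\section{The variance of the link overlap}
\label{sec:variance}

A large contour does not automatically give a large variance. It could be a
chain of unrelated small excitations, or its area could be compensated
elsewhere in the sample. We deal with both possibilities by returning to the
susceptibility. Since $\chi_l$ is a sum of squares, it can be bounded from
below inside a box of our choice, however large the lattice is.

\subsection{Pairs of links}
\label{sec:pairs}

We claim that for any two links, equal or not,
\be
4\,\av{n_en_f}\ \le\ 3\,\overline{G_{ef}^2}+T^2\;.
\label{eq:pair}
\ee
Write $\partial_e=\partial/\partial J_e$ and $G=G_{ef}$. From $\sigma_e^2=1$
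one obtains
\be
\partial_em_e=\beta(1-m_e^2)\;,\qquad \partial_em_f=\beta G\;,\qquad
\partial_eG=-2\beta m_eG\;,
\ee
together with the same formulas with $e$ and $f$ interchanged.

Let first $e\ne f$, and put $U=(1-m_e^2)(1-m_f^2)$. Then
\begin{align}
4\langle n_en_f\rangle&=U+2Gm_em_f+G^2\;,\\
T^2\,\partial_e\partial_f(m_em_f)&=U-4Gm_em_f+G^2\;,\\
T^2\,\partial_e\partial_fG&=4Gm_em_f-2G^2\;.
\end{align}
These combine into
\be
4\langle n_en_f\rangle-3G^2=T^2\,\partial_e\partial_f\big(m_em_f+\tfrac32G\big)\;.
\ee
Integrating by parts in $J_e$ and $J_f$,
\be
4\,\av{n_en_f}-3\,\overline{G^2}
=T^2\;\overline{J_eJ_f\big(\langle\sigma_e\sigma_f\rangle+\tfrac12G\big)}
\le\frac32\cdot\frac2\pi\,T^2<T^2\;.
\ee

If $e=f$, then $G=1-m_e^2$, $4\langle n_e\rangle=2G$ and
$T^2\partial_e^2G=4G-6G^2$. Hence
\be
4\,\av{n_e}-3\,\overline{G^2}=\frac{T^2}2\;\overline{(J_e^2-1)\,G}
\le\frac{T^2}{\sqrt2}\;,
\ee
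and eq.~(\ref{eq:pair}) holds in this case too.

The term $T^2$ has the order of the probability that the two links are excited
independently. Any excess over this background has to appear in $G_{ef}^2$.

\subsection{$d\ge3$}

The contours of ${\cal C}(W)$ are disjoint subsets of $W$. Therefore, by
eq.~(\ref{eq:pair}),
\be
\sum_\Gamma P(\Gamma)\,k_\Gamma^2\le\sum_{e,f\in E_Q}\av{n_en_f}
\le\frac34\,N_Q\,T\chi_l+\frac14\,T^2N_Q^2\;.
\ee
Comparing with eq.~(\ref{eq:local}), we obtain, for every $T>0$ and
$1\le\ell\le L/10$,
\be
3\chi_l\ \ge\ 4\,b_d\,C(3\ell)\,\ell^{\gamma}-d\,T\,(9\ell)^d\;.
\label{eq:tradeoff}
\ee

Now let $T\le T_0$ and choose $\ell=\lfloor\ell_*\rfloor$, where
\be
\ell_*=\min\left\{\frac L{10}\,,\ \left(\frac{T_0}T\right)^{1/(d-\gamma)}\right\}\ge1\;.
\ee
Then $T\ell^{d-\gamma}\le T_0$, so the last term of eq.~(\ref{eq:tradeoff}) is
at most $b_d\ell^\gamma$. Also $3\ell T\le3T_0\le1/2$, and eq.~(\ref{eq:Clow})
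gives $C(3\ell)\ge1/2$. We conclude that
\be
3\chi_l\ge b_d\,\ell^{\gamma}\ge\tfrac12\,b_d\,\ell_*^{\gamma}\;.
\ee
Together with eq.~(\ref{eq:varchi}), this is eq.~(\ref{eq:main}).

\subsection{$d=2$}

In two dimensions no single scale produces a divergence, and we have to add
their contributions. Let $T\le1/144$ and
$\rho=\lfloor\min\{L/20,T^{-1/2}\}\rfloor$. Fix a link $e=\{x,x'\}$ and an
integer $1\le r\le\rho$.

Suppose that $R_e\ge2r$, and let $\Gamma=\partial A\subset W$ be a contour
through $e$ of linear size at least $2r$. Each of the sets $A$ and $A^c$ is
connected, contains $x$ or $x'$, and contains a site at distance at least $r$
from $x$. So both meet the ring of the sites at distance exactly $r$ from $x$.
This ring is connected, and hence one of its links belongs to $W$.

Different rings have no link in common. Moreover $6rT\le6\sqrt T\le1/2$, so
that $C(6r)\ge1/2$. By eq.~(\ref{eq:R}),
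\be
\sum_{f\subset B_\rho(x)}\av{n_en_f}\ \ge\ \sum_{r=1}^\rho\Prob(R_e\ge2r)
\ \ge\ \sum_{r=1}^\rho\frac{T}{40\sqrt{6\pi}\;r}
\ \ge\ \frac T{175}\log(\rho+1)\;.
\ee
The square $B_\rho(x)$ has at most $12\rho^2\le12/T$ links. By
eq.~(\ref{eq:pair}) the left hand side is at most $\frac34T\chi_l+3T$. This
proves eq.~(\ref{eq:main2}).

\section{Comparison with the numerical simulations}

Let us first consider the finite size exponent of eq.~(\ref{eq:ansatz}),
extrapolated to zero temperature. Letting $T\to0$ at fixed $L$ in
eq.~(\ref{eq:main}) shows that this exponent, if it exists, satisfies
\be
\mu_l\le d-\frac{d-2}{d-1}\qquad(d\ge3)\;.
\ee
So the central limit value $\mu_l=d$ is excluded. In three dimensions the bound
is $\mu_l\le5/2$. The estimate obtained with periodic boundary conditions is
$\mu_l=0.76(3)$~\cite{KPY,RL}, and RSB predicts $\mu_l=0$.

In the opposite order of limits, eq.~(\ref{eq:main}) gives in three dimensions
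\be
\liminf_{L\to\infty}\;N_B\,\var(q_l)\ \ge\ \mathrm{const}\times T^{4/5}
\qquad(T\le T_0)\;.
\ee
A gas of small, independent two level systems would give a term linear in $T$.
The bound holds whether or not the model has a phase transition.

Consider next a fixed temperature at which there is spin glass order, in the
sense that $C(r)$ stays above a positive constant at large distances. Then
eq.~(\ref{eq:R}) shows that the contours cannot have an exponential tail, as
they do in a cold ferromagnet. For $d\ge3$, eq.~(\ref{eq:S}) shows that their
mean area diverges at least as $L^\gamma$.

Suppose further, as in the single droplet argument, that a link lies on a
contour of size $\ell$ with probability $T\ell^{-(\theta'+d-d_s)}$. Then
eq.~(\ref{eq:R}) becomes
\be
\theta'+d-d_s\le\frac d2\;.
\ee
The ground state estimates of~\cite{PY} are $\theta'=0.02(3)$ and
$d-d_s=0.42(2)$ in three dimensions, well inside this range.

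Finally, eq.~(\ref{eq:Sfree}) exhibits a quantity for which the limits $T\to0$
and $L\to\infty$ do not commute. By eq.~(\ref{eq:dilute}),
$\av{S_e}\le N_BT/2$, which vanishes as $T\to0$ at fixed $L$. If instead
$L\to\infty$ first, then $\av{S_e}$ is at least $1/(8d)$ at every positive
temperature, for all $d\ge3$. Only a fraction of order $T$ of the links is
excited, but the mean area of the largest contour through an excited link is at
least of order $1/T$.

\section{Conclusions}

We have shown that the link susceptibility of the Gaussian Edwards-Anderson
model is unbounded at low temperature in every dimension $d\ge2$, with explicit
rates that are uniform in the volume. We have also shown that, at any positive
temperature, spin glass order implies a power law lower bound on the size
distribution of the interfaces between replicas.

The results have three limitations. They are compatible with the Droplet Model,
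TNT and RSB, and do not decide among them. The exponents and constants are far
from the measured ones, and $T_0$ lies well below the simulated temperatures.
Lastly, at a fixed temperature in an ordered phase we have proved that the mean
contour area is infinite, but not that $\chi_l$ is. This last step would
require controlling the background term of eq.~(\ref{eq:tradeoff}) at all
distances, and it remains open.

\end{document}
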